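\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dynamical dimension and the fractal Weyl law for Ulam matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We determine the fractal Weyl exponent of Ulam matrices for uniformly hyperbolic maps in two dimensions. Numerical studies have suggested that a matrix of size $N$ has about $N^{d_0/2}$ long-lived eigenvalues, where $d_0$ is the box dimension of the attractor or repeller. We prove that the relevant quantity is instead the dynamical dimension $d_*$, the largest dimension of an ergodic invariant measure. For every such map, at most $CN^{d_*/2}\ln^6N$ eigenvalues are nonzero. For almost every map and all sufficiently fine grids, at least $N^{d_*/2-C/\gamma}$ eigenvalues have decay rate at most $\gamma$, for each large $\gamma$. After an arbitrarily weak random perturbation of the transition probabilities, the exponent equals $d_*/2$ for every map, already in a finite band of decay rates. One has $d_*=d_0$ for area-preserving maps, but $d_*<d_0$ for an open and dense set of dissipative ones, where the law $N^{d_0/2}$ therefore fails.}

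\maketitle

\section{Introduction}

Weyl laws count the eigenvalues of an operator by the number of elementary cells in the part of phase space that supports them. In an open chaotic quantum system this part is a fractal, and the number of long-lived resonances is expected to grow with a fractional power of the inverse Planck constant \cite{sjostrand,lsz}. Upper bounds of this form are well established \cite{nsz} and continue to be refined \cite{dj,cunningham}. Matching lower bounds are known in special cases, such as Walsh-quantized baker maps \cite{nz}.

Ermann and Shepelyansky \cite{es} carried the question over to classical dynamics. They discretized the Perron--Frobenius operator of a two-dimensional map on $N$ cells by the Ulam method \cite{ulam}, and counted the eigenvalues with $|\lambda|\ge e^{-\gamma/2}$. Their numerical data, for both repellers and attractors, led to the law
\begin{equation}
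N_\gamma\propto N^{\nu},\qquad \nu=d_0/2 ,
\label{old}
\end{equation}
with $d_0$ the box dimension of the invariant set. This law was subsequently applied to directed networks (see \cite{efs}). A different scaling was observed for quantum contractive maps \cite{spina}. On the rigorous side, Ulam matrices are known to have eigenvalues that are not Ruelle resonances \cite{bkl}. The number of nonzero eigenvalues is at most the number of recurrent cells (see e.g.\ \cite{ermann26}), which for a hyperbolic set gives $\nu\le d_0/2$. We know of no previous improvement of this bound, and of no determination of $\nu$ for a general class of maps.

Here we show that for uniformly hyperbolic maps the correct law is
\begin{equation}
\nu=\frac{d_*}{2},\qquad
d_*=\max_\mu\Big(\frac{h(\mu)}{\chi^u(\mu)}+\frac{h(\mu)}{\chi^s(\mu)}\Big).
\label{new}
\end{equation}
The maximum is over invariant probability measures, $h$ is the entropy, and $\chi^u$, $-\chi^s$ are the Lyapunov exponents. The upper bound in (\ref{new}) always holds, and the lower bound holds almost surely. The reason why $d_*$ replaces $d_0$ is that nonzero eigenvalues require \emph{disjoint} cycles of cells, and every cycle must pass frequently through a bottleneck of only about $N^{d_*/2}$ cells.

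The number $d_*$ is familiar in dimension theory. The expression in (\ref{new}) is Young's formula \cite{young}. McCluskey and Manning \cite{mm} found that generically $d_*<d_0$, and Barreira and Wolf \cite{bw} proved that the maximum is attained. The idea of obtaining generic lower bounds from a determinant that depends on parameters also has precedents, in scattering theory \cite{ch,sjrandom} and for analytic circle maps \cite{bn}. What is new here is the connection of $d_*$ with eigenvalue counting, together with the bottleneck and switching arguments that establish it.

Section 2 specifies the maps and matrices. The theorems and their proofs are in Section 3, and Section 4 discusses their scope.

\section{Model description}

\paragraph{Maps.}
The phase space is a plane, or a cylinder or torus with unit periods. Let $f$ be a $C^2$ diffeomorphism from a neighborhood of a compact region $\Omega$ onto its image. Orbits leaving $\Omega$ are absorbed. We assume throughout that $\Lambda=\bigcap_{t\in\mathbb Z}f^t(\Omega)$ lies in the interior of $\Omega$ and is an infinite, topologically mixing hyperbolic set, with one-dimensional bundles $E^u$, $E^s$. This covers horseshoes, hyperbolic strange attractors and Anosov maps. In an adapted metric the functions
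\[
\varphi^u=\ln\|Df|_{E^u}\|,\qquad \varphi^s=-\ln\|Df|_{E^s}\|
\]
are positive and H\"older on $\Lambda$. We put $\chi^{u,s}(\mu)=\int\varphi^{u,s}d\mu$, and let $K\ge2$ bound $\|Df\|$ and $\|Df^{-1}\|$.

\paragraph{Matrices.}
Take a square grid of mesh $\epsilon=1/M$, $M\in\mathbb N$, and put $L=\ln(1/\epsilon)$. The cells $B_1,\dots,B_N$ are the closed grid squares contained in $\Omega$, so $N\asymp\epsilon^{-2}$. The Ulam matrix is
\begin{equation}
S_{ij}=\epsilon^{-2}\,{\rm area}\,(B_j\cap f^{-1}B_i).
\end{equation}
There is a \emph{link} $j\to i$ if $f(B_j)$ meets $B_i$. A matrix $X$ is \emph{of Ulam type} if $X_{ij}=0$ whenever there is no such link. Besides $S$, this includes the sampled and the one-trajectory matrices of \cite{es}. We write $N_\gamma(X)$ for the number of eigenvalues with $|\lambda|\ge e^{-\gamma/2}$ and $N_\infty(X)$ for the number of nonzero ones, with algebraic multiplicity.

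A \emph{cycle} $\mathcal C$ is a closed path of links through distinct cells. Its weight $X(\mathcal C)$ is the product of the matrix elements along it. Expanding the determinant over permutations gives
\begin{equation}
\det(1-zX)=\sum_{\mathcal F}\prod_{\mathcal C\in\mathcal F}\big(-z^{|\mathcal C|}X(\mathcal C)\big),
\label{cyc}
\end{equation}
where $\mathcal F$ runs over families of pairwise disjoint cycles.

\paragraph{Two ensembles.}
To give a meaning to ``almost every map'', in the spirit of \cite{hsy}, let $f_0$ be any map as above of class $C^r$, $2\le r<\infty$, and fix $\kappa>r$. Let $0\le\psi\le1$ be smooth, equal to $1$ on $[-1,1]^2$ and to $0$ outside $[-2,2]^2$. Put
\begin{equation}
f(x)=f_0(x)+\eta\sum_{m\ge3}\sum_{v}2^{-\kappa m}\psi\big(2^m(x-v)\big)\,\xi_{m,v}.
\label{rmap}
\end{equation}
Here $v$ runs over the lattice $2^{-m}\mathbb Z^2$ in phase space, and the $\xi_{m,v}$ are independent and uniform in $[-1,1]^2$. The perturbation is $O(\eta)$ in $C^r$. We fix any $\eta>0$ so small that, by structural stability, all these maps satisfy our assumptions. The map is drawn once and does not depend on the grid.

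In the second ensemble the map is fixed and the matrix is
\begin{equation}
S^\sigma=(1-\sigma)S+\sigma U,\qquad 0<\sigma\le1/2 .
\label{rmat}
\end{equation}
The columns of $U$ are independent. Column $j$ is uniform on the simplex of probability vectors on the grid squares that meet $f(B_j)$, and components on squares that are not cells are discarded. This perturbation creates no links and conserves probability.

\paragraph{Standard facts.}
We use the following results of hyperbolic theory \cite{bowen,kh,pilyugin,pesin}. Constants $C,c>0$ may depend on the map, but never on $\epsilon$, $\gamma$ or the parameter $\delta$ introduced later. The mesh is always taken sufficiently small, depending on $\delta$.

(H1) \emph{Shadowing.} Two orbits in $\Lambda$ that stay sufficiently close at all times coincide. A cycle $(j_t)$ defines a periodic pseudo-orbit in $\Omega$ with errors $O(\epsilon)$, which by compactness lies near $\Lambda$. There is therefore an orbit $(y_t)$ in $\Lambda$ with ${\rm dist}(B_{j_t},y_t)\le C_1\epsilon$ for all $t$. If $x\in\Lambda$ and $|f^tx-x|\le\rho$ with $\rho$ small, then $x$ is within $C\rho$ of one of the at most $e^{Ct}$ fixed points of $f^t$ in $\Lambda$.

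(H2) \emph{Coding.} A Markov partition of small diameter codes $\Lambda$ by a mixing subshift of finite type. Fixing the symbols of $x$ at all times $\le m$, where $m\ge0$, defines a \emph{slice} of $\Lambda$. It lies on a local unstable curve and has diameter $\asymp\exp(-\sum_{t=0}^{m-1}\varphi^u(f^tx))$. The same holds in reversed time with $\varphi^s$. The diameter of a two-sided cylinder is at most $C$ times the sum of the two corresponding quantities.

(H3) \emph{Pressure.} For H\"older $\phi$, the pressure $P(\phi)=\max_\mu(h(\mu)+\int\phi\,d\mu)$ is attained at a unique measure, which is ergodic. This Gibbs measure gives a cylinder of length $m$ the mass $\asymp\exp(\sum\phi-mP(\phi))$, where the sum is taken along the cylinder. The constants are uniform on H\"older-bounded sets of $\phi$. The same expressions, summed over the sequences of a large period $m$, give a total $\asymp1$. Two functions of zero pressure have the same Gibbs measure exactly when their sums over every periodic orbit agree.

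(H4) \emph{Dimensions.} One has $d_0=d_u+d_s$, where $P(-d_u\varphi^u)=P(-d_s\varphi^s)=0$ \cite{mm,pesin}. For ergodic $\mu$ and $\mu$-almost every $x$, the ratio $\ln\mu(B(x,\rho))/\ln\rho$ tends to $h/\chi^u+h/\chi^s$ as $\rho\to0$ \cite{young}.

\section{Analytical results}

\begin{theorem}\label{t1}
For every map $f$, all large $M$, and every complex matrix $X$ of Ulam type,
\[
N_\infty(X)\le C\,N^{d_*/2}\ln^6N .
\]
\end{theorem}

\begin{theorem}\label{t2}
For almost every map (\ref{rmap}) there is a constant $C$ such that, for each $\gamma\ge C$ and all large $M$, the exact Ulam matrix satisfies
\[
N_\gamma(S)\ge N^{d_*/2-C/\gamma},\qquad d_*=d_*(f).
\]
In particular $\ln N_\infty(S)/\ln N\to d_*/2$.
\end{theorem}

\begin{theorem}\label{t3}
For every map $f$ there is $\gamma_0<\infty$ with the following property. If $\sigma$ is fixed, or more generally $\ln(1/\sigma)=o(\ln N)$, then almost surely
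\[
\lim_{M\to\infty}\frac{\ln N_\gamma(S^\sigma)}{\ln N}=\frac{d_*}{2}
\qquad\mbox{for all }\gamma\ge\gamma_0 .
\]
\end{theorem}

No such lower bound holds for all maps and grids. Take the horseshoe with branches $(x,y)\mapsto(5x-a,(y+a)/5)$, $a\in\{1,3\}$, and $M=5^m$. The cells on cycles correspond to words of length $2m$ in two letters, and $S$ acts on them as the shift with weight $1/5$. The $2m$-th power of this block has rank one. Hence $N_\infty(S)=1$, although $d_*>0$.

\subsection{The exponent}

The next statement makes $d_*$ computable. The existence of a maximizing measure and the criterion for $d_*=d_0$ go back to \cite{bw,mm}. We include a short proof.

\begin{proposition}\label{p1}
Put $\varphi_p=p^2\varphi^u+(1-p)^2\varphi^s$, and define $d(p)$ by $P(-d(p)\varphi_p)=0$. Then $d_*=\max_{0\le p\le1}d(p)$, and the maximum in (\ref{new}) is attained at a Gibbs measure $\mu_*$. Moreover $d_*\le d_0$, with equality if and only if $\chi^u/\chi^s$ takes the same value on all periodic orbits.
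\end{proposition}

\noindent\emph{Proof.}
For $u,s>0$,
\begin{equation}
\min_p\,\big[p^2u+(1-p)^2s\big]=\frac{us}{u+s},
\label{harm}
\end{equation}
and the minimum is at $p=s/(u+s)$. By (H3), $d(p)=\max_\mu h(\mu)/\int\varphi_p\,d\mu$, which is continuous in $p$. Exchanging the two maxima gives the formula for $d_*$. For $\mu_*$ we take the Gibbs measure of $-d_*\varphi_p$ at a maximizing $p$.

Likewise $h/\chi^u\le d_u$ and $h/\chi^s\le d_s$, with equality only for the Gibbs measures of $-d_u\varphi^u$ and $-d_s\varphi^s$ respectively. So $d_*=d_0$ exactly when these measures coincide, that is, when $d_u\chi^u=d_s\chi^s$ on all periodic orbits. Finally, if $\chi^u/\chi^s$ is constant on periodic orbits, it has the same value for all invariant measures, and this value must be $d_s/d_u$. \qed

For an area-preserving map $\chi^u=\chi^s$. Then $d_*=d_0$, and Theorem~\ref{t3} gives the exponent (\ref{old}). On the other hand, two periodic orbits with different ratios $\chi^u/\chi^s$ persist under perturbation, and can be produced by an arbitrarily small change of one multiplier. By Theorem~\ref{t1}, \emph{the law (\ref{old}) fails on an open dense set of hyperbolic maps, for every $\gamma$ and every choice of transition weights.}

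The H\'enon map $\bar x=y+1-a_Hx^2$, $\bar y=b_Hx$, with $0<|b_H|<1$, is an example throughout its horseshoe regime \cite{dn}. At its two fixed points $Df$ has the same determinant, but the traces $1-b_H\pm\sqrt{(1-b_H)^2+4a_H}$ differ in modulus. The values of $\chi^u$ therefore differ. Since $\chi^s=\chi^u-\ln|b_H|$, so do the ratios.

For explicit numbers, take an affine horseshoe whose two branches have multipliers $(3,1/9)$ and $(9,1/3)$. If the first branch has frequency $1/2+x$, then $h\le\ln2-2x^2$ and $1/\chi^u+1/\chi^s=3/[(9/4-x^2)\ln3]$. The product is largest at $x=0$, and
\[
d_*=\frac{4\ln2}{3\ln3}\approx0.841,\qquad
d_0=\frac{2\ln\frac{1+\sqrt5}{2}}{\ln3}\approx0.876 .
\]

\subsection{The bottleneck: proof of Theorem \ref{t1}}

For $x\in\Lambda$, let $m^+$ be the smallest number of forward steps over which the sum $u^+$ of $\varphi^u$ reaches $L$. Let $s^+$ be the sum of $\varphi^s$ over these steps. Similarly, let $m^-$ be the smallest number of steps preceding $x$ over which the sum $s^-$ of $\varphi^s$ reaches $L$, and let $u^-$ be the corresponding sum of $\varphi^u$. Put $p^\pm=s^\pm/(u^\pm+s^\pm)$. We call $x$ a \emph{bottleneck point} if
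\begin{equation}
p^+\le p^-+1/L .
\label{neck}
\end{equation}

\emph{There are few bottleneck cells.} Sort the bottleneck points into $O(L^4)$ classes by $m^+$, $m^-$ and the integer parts of $s^+$, $u^-$. Fix a class, and let $p^\pm$ refer to one of its points. By (\ref{harm}), for every point of the class the forward sum of $\varphi_{p^+}$ is $Lp^++O(1)$, and the backward sum of $\varphi_{p^-}$ is $L(1-p^-)+O(1)$.

The Gibbs measure of $-d(p^+)\varphi_{p^+}$ thus gives each forward word of the class a mass at least $c\,e^{-d_*Lp^+}$. So there are at most $Ce^{d_*Lp^+}$ forward words, and in the same way at most $Ce^{d_*L(1-p^-)}$ backward words. By (\ref{neck}) the class is covered by $Ce^{d_*L}$ two-sided cylinders, each of diameter at most $C\epsilon$ by (H2). The set $\mathcal B$ of cells within $C_1\epsilon$ of a bottleneck point therefore satisfies
\begin{equation}
|\mathcal B|\le CL^4\epsilon^{-d_*}.
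\label{few}
\end{equation}

\emph{Every orbit meets the bottleneck often.} Along an orbit $(y_t)$ in $\Lambda$, let $s(t)$ and $\tau(t)$ vanish at $t=0$ and have increments $\varphi^s(y_t)$ and $(\varphi^u+\varphi^s)(y_t)$ from $t$ to $t+1$. For $R>0$ let $t_0\in\mathbb Z$ maximize
\[
g(t)=s(t)-\tau(t)^2/R .
\]
Since $g(t_0)\ge0$ and $|s|\le|\tau|$, we have $|\tau(t_0)|\le R$, so $|t_0|\le CR$. Let $t_\pm=t_0\pm m^\pm$, with $m^\pm$ taken at $y_{t_0}$. The inequalities $g(t_\pm)\le g(t_0)$ read
\[
p^+\le\frac{\tau(t_+)+\tau(t_0)}{R},\qquad
p^-\ge\frac{\tau(t_0)+\tau(t_-)}{R}.
\]
Hence $p^+-p^-\le CL/R$, and $y_{t_0}$ is a bottleneck point if $R=CL^2$. The origin of time was arbitrary, so bottleneck points occur on every orbit with gaps at most $CL^2$.

By (H1), a fraction at least $c/L^2$ of the cells of any cycle belongs to $\mathcal B$. A family of disjoint cycles thus has total length at most $CL^2|\mathcal B|$. By (\ref{cyc}) this bounds the degree of $\det(1-zX)$, which equals $N_\infty(X)$. With (\ref{few}) the theorem follows. \qed

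\subsection{Separated periodic orbits}

The lower bounds are proved in three steps. We first find many well separated periodic orbits. We then show that switching a few columns along them makes the determinant large. Finally we show that a random determinant is nearly as large as the switched one.

Let $\theta(x)$ be the distance from $x$ to the grid lines, divided by $\epsilon$.

\begin{lemma}\label{l1}
There is $\beta>0$ such that $\mu_*\{\theta\le a\}\le Ca^\beta$ for all $a>0$ and all fine grids in any position. Also $\mu_*(B(x,a))\le Ca^\beta$ for all $x$.
\end{lemma}

\noindent\emph{Proof.}
It suffices to treat $a<1/4$, the vertical lines, and one Markov rectangle. The rectangle is small, so either its unstable or its stable curves are uniformly transverse to the vertical. Reversing time if necessary, we assume the former. The horizontal coordinate is then bi-Lipschitz on slices.

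Condition on all symbols up to the first time at which the slice has diameter at most $\epsilon/2$. This diameter is at least $c\epsilon$, and the slice meets at most one of the strips of half-width $a\epsilon$ around the vertical lines. A slice of diameter $\Delta\ge Ca\epsilon$ contains a point at distance at least $c\Delta$ from this strip. By (H2) there is a fixed $m_0$ such that some continuation by $m_0$ symbols misses the strip. By (H3) this continuation has conditional probability at least $c$.

Each round of $m_0$ symbols reduces the diameter by a bounded factor, so the argument applies in at least $c\ln(1/a)-C$ successive rounds. The probability of meeting the strip after all of them is at most $Ca^\beta$. For the last claim, use a grid of fixed mesh with a line through $x$. \qed

Choose $A\ge1$ so that centered cylinders of length at least $AL$ have diameter at most $\epsilon^2$. For a small fixed $\delta>0$ put
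\begin{equation}
\begin{aligned}
\rho&=\epsilon^{1-\delta},&\ell&=\lfloor\delta L/(4\ln K)\rfloor,\\
q&=\lceil4A\ln K/\delta\rceil+1,\quad&n&=q\ell .
\end{aligned}
\label{par}
\end{equation}
Then $q$ does not depend on $\epsilon$, and $AL\le n\le(A+1)L$.

\begin{lemma}\label{l2}
There are $k\ge\epsilon^{-d_*+3\delta}$ periodic orbits $(x^\alpha_t)$ in $\Lambda$, with $1\le\alpha\le k$ and $t\in\mathbb Z/n\mathbb Z$, such that

(i) $|x^\alpha_t-x^{\alpha'}_{t'}|>\rho$ whenever $t$ is a multiple of $\ell$ and $(\alpha',t')\ne(\alpha,t)$;

(ii) $\prod_t\theta(x^\alpha_t)\ge e^{-Cn}$ for each $\alpha$.
\end{lemma}

\noindent\emph{Proof.}
Let $\mu_n$ be the probability measure on sequences of period $n$ with weights proportional to $\exp\sum\phi$, where $\phi$ is the potential of $\mu_*$. It is shift invariant. By (H3), $\mu_n\le C\mu_*$ on cylinders of length at most $n$. Hence for any set $E$ in phase space
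\begin{equation}
\mu_n(E)\le C\mu_*\{x:{\rm dist}(x,E)\le\epsilon^2\}.
\label{comp}
\end{equation}
Draw $k'=\lfloor\rho^{-d_*+\delta}\rfloor$ independent orbits from $\mu_n$, and consider one of them.

\emph{Distance to the grid.} By (\ref{comp}) and Lemma~\ref{l1}, $\mu_n\{\theta\le a\}\le C(a+\epsilon)^\beta$. So $\theta>\epsilon$ along the whole orbit with probability $1-o(1)$, and $\min(\ln(1/\theta),L)$ has bounded mean. By Markov's inequality, (ii) holds with probability at least $3/4$ for a suitable $C$.

\emph{Distance to itself.} We claim that
\begin{equation}
\sum_{t=1}^{n-1}\mu_n\{|x-f^tx|\le\rho\}\to0 .
\label{self}
\end{equation}
The terms $t$ and $n-t$ are equal, so let $t\le n/2$. For $t\le\sqrt L$, the term is at most $Ce^{C\sqrt L}\rho^\beta$ by (H1), (\ref{comp}) and Lemma~\ref{l1}. For $t>\sqrt L$, consider the blocks of symbols within $\sqrt L/3$ of the times $0$ and $t$. They are disjoint and fit in one period. By (H3) their joint law is at most $C$ times the product of their $\mu_*$-laws. They determine $x$ and $f^tx$ up to $Ce^{-c\sqrt L}$, so by Lemma~\ref{l1} the term is at most $Ce^{-c\beta\sqrt L}$. Since $n=O(L)$, (\ref{self}) follows.

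\emph{Distance to other orbits.} By (H4), the set where $\mu_*(B(x,3\rho))>\rho^{d_*-\delta/2}$ has $\mu_*$-measure $o(1)$. By (\ref{comp}), a point $x$ drawn from $\mu_n$ then satisfies $\mu_*(B(x,2\rho))\le\rho^{d_*-\delta/2}$ with probability $1-o(1)$. For such $x$, the probability that another orbit enters $B(x,\rho)$ is at most $Ck'n\rho^{d_*-\delta/2}=o(1)$.

Only $q$ times on each orbit are multiples of $\ell$. Thus each orbit satisfies (ii), and (i) against all the drawn orbits, with probability at least $1/2$. Some outcome has at least $k'/2$ such orbits, and we keep these. Since $d_*\le2$, we have $k'/2\ge\epsilon^{-d_*+3\delta}$. \qed

\subsection{Switches}

Let $B_j$ be a cell within $C_1\epsilon$ of a point $x_t$ of one of these orbits. Let $\zeta_t$ be a linear form that vanishes on $E^s(x_t)$ and has modulus one on the adapted unit vectors of $E^u(x_t)$. The height
\[
H_t(B_j)=\max_{y\in B_j}|\zeta_t(y-x_t)|
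\]
lies between $c\epsilon$ and $C\epsilon$. Choose $y_j\in B_j$ at distance $\epsilon^{3/2}$ from both sides that meet at a maximizing corner. Let $B_{e(j)}$ be a cell containing $f(y_j)$. We call $j\to e(j)$ the \emph{exit link}. Linearizing $f$ at $x_t$ gives
\[
H_{t+1}(B_{e(j)})\ge e^{\varphi^u(x_t)}H_t(B_j)-C\epsilon^{3/2}\ge(1+c)H_t(B_j).
\]
So there is a constant $T$, depending only on $f$, such that no path can take $T$ successive exit links while staying within $C_1\epsilon$ of the orbit.

For each $\alpha$ and each multiple $t_0$ of $\ell$, the \emph{zone} $(\alpha,t_0)$ consists of the cells within $C_1\epsilon$ of some $x^\alpha_t$ with $t_0\le t<t_0+T$. Such a cell gets the \emph{label} $(\alpha,t)$. By Lemma~\ref{l2}(i), each of these points $x^\alpha_t$ is at distance at least $c\rho$ from all other points of the family. Hence labels are unique, and there are $kq$ disjoint zones of at most $C$ cells each.

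A path of length $m\le3\ell$ starting from a cell labelled $(\alpha,t)$ ends within $CK^{3\ell}\epsilon=o(\rho)$ of $x^\alpha_{t+m}$. This gives the following rule.

\smallskip
\noindent(R) \emph{If a path of length $m\le3\ell$ leads from the label $(\alpha,t)$ to the label $(\alpha',t')$, then $\alpha'=\alpha$ and $t'\equiv t+m$ mod $n$.}
\smallskip

Below, $\langle\cdot\rangle$ is the average over the circle $|z|=e^{\gamma/2}$. A substochastic matrix has nonnegative entries and column sums at most one.

\begin{lemma}\label{l3}
There are $C_0$ and an integer $b\ge1$, both independent of $\delta$, with the following property. Let $X,X'$ be substochastic and of Ulam type. Assume $X\ge S/2$ entrywise, and $X'_{e(j)j}\ge1-\epsilon^b$ for all zone cells $j$. For a set $J$ of zones, let $X_J$ have the columns of $X'$ in these zones and those of $X$ elsewhere. Then
\[
\Big\langle\ln\max_J|\det(1-zX_J)|\Big\rangle\ge kn\,(\gamma/2-C_0).
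\]
\end{lemma}

\noindent\emph{Proof.}
Consider the polynomial
\[
G(z)=\sum_J(-1)^{|J|}\det(1-zX_J)
\]
and insert (\ref{cyc}). A family of cycles that misses some zone cancels from the sum. We identify the shortest families that visit all zones.

Call the interval between two successive visits of a cycle to labelled cells \emph{short} if it is at most $3\ell$, and \emph{long} otherwise. If all intervals are short, then by (R) the cycle visits the zones of only one orbit, and its length is a multiple of $n=q\ell$. If there are long intervals, they cut the visits into runs. By (R), a run that visits $i$ different zones lasts at least $(i-1)\ell-T$ steps. Together with the next long interval it lasts more than $i\ell$ steps.

So the length of any cycle is at least $\ell$ times the number of zones it visits. Equality holds only if the cycle has length $n$, has only short intervals, and visits all $q$ zones of one orbit $\alpha$. Call such a cycle an $\alpha$-\emph{cycle}. Its intervals are at most $\ell+T$. An $\alpha$-cycle and an $\alpha'$-cycle with $\alpha\ne\alpha'$ are automatically disjoint, since a common cell would give a path of length at most $2\ell+2T\le3\ell$ violating (R). It follows that
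\begin{equation}
G(z)=(-1)^kz^{kn}\prod_{\alpha}\sum_{J_\alpha}(-1)^{|J_\alpha|}W_\alpha(J_\alpha)+O(z^{kn+1}).
\label{lead}
\end{equation}
Here $J_\alpha$ runs over sets of zones of the orbit $\alpha$, and $W_\alpha(J_\alpha)$ is the total $X_{J_\alpha}$-weight of the $\alpha$-cycles.

The cells containing $x^\alpha_0,\dots,x^\alpha_{n-1}$ are distinct, because a repetition would give a path of length at most $2\ell$ violating (R). They form an $\alpha$-cycle. The disc of radius $\theta(x^\alpha_{t+1})\epsilon/K$ around $x^\alpha_t$ is mapped into the next cell, and at least a quarter of it lies in the current cell. The corresponding entry of $X$ is therefore at least $c\,\theta(x^\alpha_{t+1})^2$. Lemma~\ref{l2}(ii) gives
\[
W_\alpha(\emptyset)\ge e^{-C_2n}\ge\epsilon^{C_2(A+1)}.
\]

Now let $J_\alpha$ contain a zone $(\alpha,t_0)$. Any $\alpha$-cycle stays within $\rho$ of $(x^\alpha_t)$. By (H1) its shadowing orbit is $(x^\alpha_t)$ itself, so it stays within $C_1\epsilon$ of this orbit. It therefore makes $T$ successive steps from cells of the zone, starting at the label $(\alpha,t_0)$, and one of these steps is not an exit link. There are at most $C$ choices of the starting cell and of this step. By substochasticity, $W_\alpha(J_\alpha)\le C\epsilon^b$.

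Take $b>C_2(A+1)$. For small $\epsilon$, each factor of the product in (\ref{lead}) is then at least $e^{-C_2n}/2$. Jensen's formula gives
\[
\langle\ln|G|\rangle\ge kn(\gamma/2-C_2)-k\ln2 .
\]
Since $|G|\le2^{kq}\max_J|\det(1-zX_J)|$, the lemma holds with $C_0=C_2+1$. \qed

\subsection{Random determinants}

For substochastic $X$ all eigenvalues satisfy $|\lambda|\le1$, and Jensen's formula gives
\begin{equation}
\begin{aligned}
\Phi(X)&:=\langle\ln|\det(1-zX)|\rangle\\
&=\sum_\lambda\ln^+\big(e^{\gamma/2}|\lambda|\big)\le\frac\gamma2\,N_\gamma(X).
\end{aligned}
\label{jensen}
\end{equation}

\begin{lemma}\label{l4}
Let $Y_1,\dots,Y_D$ be independent random points in simplices of bounded dimension, with densities at most $\varrho$ relative to the uniform distributions. Suppose that $F(Y,z)=\det(1-zX(Y))$ is affine in each $Y_i$. Put $\Phi^*=\langle\ln\max_Y|F(Y,z)|\rangle$, the maximum being over the product of the simplices. Then for $V>0$
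\[
\Phi(X(Y))\ge\Phi^*-2D\ln(C\varrho)-V
\]
with probability at least $1-e^{-V/2}$.
\end{lemma}

\noindent\emph{Proof.}
Let $g\not\equiv0$ be a complex affine function on a simplex, normalized so that $\max|g|=\max{\rm Re}\,g=1$. The fraction of the simplex where $|{\rm Re}\,g|\le a$ is at most $Ca$. So in general the mean of $|g|^{-1/2}$ is at most $C(\max|g|)^{-1/2}$.

Fix $z$ and a maximizing point $Y^*$. We integrate over $Y_1,\dots,Y_D$ in turn, each time bounding the maximum from below by the value at $Y_i^*$. This gives
\[
\mathbb E\,|F(Y,z)|^{-1/2}\le(C\varrho)^D|F(Y^*,z)|^{-1/2}.
\]
By convexity of the exponential, $\mathbb E\,e^{(\Phi^*-\Phi)/2}\le(C\varrho)^D$. Markov's inequality completes the proof. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{t3}.}
Condition on the columns of $S^\sigma$ outside the zones. The remaining $D\le Ckq$ columns are independent, with densities at most $\sigma^{-C}$ on their simplices. Let $X$ and $X'$ agree with $S^\sigma$ outside the zones. In the zones, let $X$ have the columns of $S$, and let $X'$ put all the probability on the exit links. Lemma~\ref{l3} gives $\Phi^*\ge kn(\gamma/2-C_0)$.

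Since $\ln(1/\sigma)=o(\ell)$, we have $D\ln(C\sigma^{-C})=o(kn)$. Lemma~\ref{l4} with $V=kn$, together with (\ref{jensen}), yields
\[
\frac\gamma2\,N_\gamma(S^\sigma)\ge kn\,(\gamma/2-C_0-2)
\]
except with probability $e^{-kn/2}$. These probabilities are summable over $M$. Put $\gamma_0=2C_0+6$, which does not depend on $\delta$. Almost surely $N_{\gamma_0}\ge k\ge\epsilon^{-d_*+3\delta}$ for all large $M$. We let $\delta\to0$ along a sequence and use Theorem~\ref{t1}. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{t2}.}
The periodic orbits now depend on the random map. We therefore first prove an estimate that holds for all possible choices of switches at once.

\emph{Step 1: gates.} Fix positive integers $b$ and $\gamma$. Put $w=\epsilon^{b+2}$, and choose the level $m$ in (\ref{rmap}) with $\epsilon^{b+3}/2<2^{-m}\le\epsilon^{b+3}$. A \emph{gate} is a point $y$ of a cell $B_j$, at distance at least $w$ from $\partial B_j$, such that $f(y)$ lies on the common edge of two cells $B_i,B_{i'}$, at distance at least $w$ from the ends of the edge. To the gate we attach a scalar variable $\xi$, namely the component of $\xi_{m,v}$ normal to the edge, where $v$ is a lattice point nearest to $y$.

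Condition on all levels other than $m$. Call a variable \emph{active} if it is attached to a gate for some value of the level-$m$ coefficients. The set of active variables is then fixed.

The level-$m$ coefficients move $f$ by $O(2^{-\kappa m})=o(2^{-m})$, and $2^{-m}=o(w)$. So for an active variable the following three statements hold for \emph{all} values of these coefficients. The support of its bump lies inside $B_j$. The image of the support lies inside $B_i\cup B_{i'}$. The preimage $\Gamma$ of the edge has length at least $c2^{-m}$ in the region where the bump equals one.

Changing this variable from $0$ to $\xi$ therefore only transfers an amount $Y(\xi)$ between the entries $S_{ij}$ and $S_{i'j}$. If $f_\perp$ is the component of $f$ normal to the edge, the coarea formula gives
\[
|Y'(\xi)|=\frac{\eta\,2^{-\kappa m}}{\epsilon^2}\int_\Gamma\frac{\psi(2^m(x-v))}{|\nabla f_\perp|}\,|dx|\ \ge\ \epsilon^{b'},
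\]
where $b'=(\kappa+1)(b+3)$.

\emph{Step 2: a simultaneous estimate.} Let $\mathcal A$ be a set of $D$ active variables whose bumps have disjoint supports. With all other variables fixed,
\begin{equation}
S=S^0+\sum_{a\in\mathcal A}Y_aE_a .
\label{rank}
\end{equation}
Each $E_a$ has one entry $1$ and one entry $-1$, in the same column, and no other nonzero entries. It has rank one, so the determinant is affine in each $Y_a$. The $Y_a$ are independent, satisfy $|Y_a|\le1$, and have densities at most $\epsilon^{-b'}$. We apply Lemma~\ref{l4} on the intervals $[-2,2]$ with $V=2D(b'+2)L$. Except with probability $\epsilon^{(b'+2)D}$,
\begin{equation}
\Phi(S)\ge\Phi^*(\mathcal A)-C(b)\,DL .
\label{all}
\end{equation}
There are at most $\epsilon^{-b'}$ active variables. So (\ref{all}) holds for all $\mathcal A$, except with probability $\sum_{D\ge1}\epsilon^{2D}\le2/M^2$. By the Borel--Cantelli lemma, almost every $f$ satisfies (\ref{all}) for all integers $b,\gamma$, all $M$ that are large in terms of $b,\gamma$, and all $\mathcal A$. Fix such an $f$, and take $b$ from Lemma~\ref{l3}.

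\emph{Step 3: gates realize the switches.} For a zone cell $B_j$, let $B_j^\circ$ be the square of points at distance at least $\epsilon^{b+3/2}$ from $\partial B_j$. It contains $y_j$ and a fraction at least $1-\epsilon^b$ of the area. Join two adjacent cells if their common edge carries the image of a gate in $B_j$. We claim that all cells meeting $f(B_j^\circ)$ lie in one connected component of this graph.

As $f(B_j^\circ)$ is connected, it suffices to consider two cells sharing a point of it. If this point is at distance at least $w$ from all grid vertices, it is the image of a gate. Otherwise it is within $w$ of a vertex. The points at distance $w$ from this vertex on its four edges have preimages within $2Kw$ of $B_j^\circ$, and these preimages are gates. So all four cells around the vertex are connected, which proves the claim.

Choose a spanning tree of the component, with one gate for each of its edges. In column $j$, move all the probability of the component along the tree to $e(j)$. Each gate transfers at most one unit. Doing this for all zone cells produces a matrix $X'$ as in Lemma~\ref{l3}, with $X=S$.

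The chosen gates are at mutual distance at least $w/K$, so their bumps have disjoint supports. They define a set $\mathcal A$ with $D\le Ckq$, and every $X_J$ has the form (\ref{rank}) with $|Y_a|\le2$. Hence $\Phi^*(\mathcal A)\ge kn(\gamma/2-C_0)$. By (\ref{par}), $DL\le Ckn/\delta$. Now (\ref{jensen}) and (\ref{all}) give
\[
\frac\gamma2\,N_\gamma(S)\ge kn\,(\gamma/2-C_3/\delta),
\]
with $C_3$ independent of $\delta$ and $\gamma$. For a large integer $\gamma$ take $\delta=4C_3/\gamma$. Then
\[
N_\gamma(S)\ge kn/2\ge\epsilon^{-d_*+12C_3/\gamma}.
\]
Monotonicity in $\gamma$ extends the bound to real $\gamma$, with a larger constant. The limit for $N_\infty$ follows from Theorem~\ref{t1}. \qed

\section{Discussion}

For uniformly hyperbolic maps in two dimensions, the typical Weyl exponent of Ulam matrices is half the largest dimension of an ergodic invariant measure. It agrees with the exponent proposed in \cite{es} when area is preserved. For generic dissipative maps it is strictly smaller, and the nonzero eigenvalues are then fewer than the cells of the attractor by a power of $N$. The upper bound uses only the graph of links, so no choice of sampling can restore the exponent $d_0/2$.

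The particular maps and parameters simulated in \cite{es} are not known to be uniformly hyperbolic, and our theorems do not apply to them directly. The fits reported there for the dissipative standard map are $\nu=0.716$ and $0.827$, against $d_0/2=0.766$ and $0.862$. The deviations have the sign required by (\ref{new}). One of the fits for the map with absorption deviates by a similar amount, however, so those data do not distinguish the two laws.

Several questions remain open. For exact Ulam matrices we obtain $d_*/2$ by letting $\gamma\to\infty$ after $N\to\infty$, whereas a finite band is proved to suffice only for the ensemble (\ref{rmat}). The maps (\ref{rmap}) do not preserve area, so our lower bound for area-preserving maps also relies on (\ref{rmat}). For matrices sampled with a fixed number of trajectories per cell we have proved only the upper bound. Finally, it would be interesting to know whether similar bottlenecks control the eigenvalue counts of the directed networks reviewed in \cite{efs}.

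\end{document}
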